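\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Critical well-posedness for mKdV]{A short proof of well-posedness for the modified Korteweg-de Vries equation in a critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53 (primary), 35A02, 35C06}

\begin{document}

\begin{abstract}
Correia, C\^ote and Vega proved local existence and forward uniqueness for the modified Korteweg-de Vries equation in a critical space containing self-similar solutions. We give a short proof of their theorem, for data of any size, which needs neither a stationary phase analysis of the nonlinearity nor a regularized equation. It also yields backward uniqueness, which they left open.
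\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the modified Korteweg-de Vries equation
\begin{equation}\label{mkdv}\tag{mKdV}
\partial_t u+\partial_x^3u+\epsilon\,\partial_x(u^3)=0,\qquad \epsilon\in\{\pm1\}.
\end{equation}
The set of solutions is invariant under the dilations
\begin{equation}\label{eq:scaling}
u^h(t,x):=e^hu(e^{3h}t,e^hx),\qquad h\in\R,
\end{equation}
whose fixed points are the self-similar solutions $t^{-1/3}V(t^{-1/3}x)$. These appear in the large time behavior of small solutions, as shown by Hayashi and Naumkin \cite{HN99,HN01}, Germain, Pusateri and Rousset \cite{GPR16} and Harrop-Griffiths \cite{HG16}. Their Fourier transforms do not decay and may jump at the origin \cite{CCV19}. The well-posedness theories in Sobolev spaces \cite{KPV93,HKV24} and in Fourier-Lebesgue spaces \cite{GV09} therefore do not cover them.

Correia, C\^ote and Vega \cite{CCV21} introduced a critical space $\E$ adapted to such solutions, and their main theorem solves the Cauchy problem in $\E$ at positive times. The proof has three substantial parts: a two-dimensional stationary phase expansion of the nonlinearity; the study of a frequency-truncated equation, with specially designed cut-offs and weighted spaces; and a monotonicity formula, which gives uniqueness forward in time. The first two reappear in the work of Correia and C\^ote \cite{CC22} on perturbations at the blow-up time. A different method, based on normal forms, gives in \cite{CC24} local well-posedness for small subcritical perturbations of self-similar solutions, rather than for all data in $\E$.

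Our purpose is to show that all three parts can be replaced by two elementary estimates, Lemmas \ref{lem:time} and \ref{lem:diff} below.

\section{Main results}

\subsection{Notations and functional setting}

We write $\jap x=(1+x^2)^{1/2}$ and $\hat u(p)=\int e^{-ipx}u(x)\,dx$, and $\G(t)$ is the Fourier multiplier $e^{itp^3}$. The \emph{profile} of $u$ at time $t$ is $\tilde u(t,p)=e^{-itp^3}\hat u(t,p)$. As $u$ is real, it is enough to consider $p>0$. Norms of functions of $p$ are always taken on $(0,\infty)$, and norms of functions of $x$ on $\R$. Let $X$ be the space of functions $f:(0,\infty)\to\mathbb C$ such that
\[ \|f\|_X:=\|f\|_{L^\infty}+\|\partial_pf\|_{L^2}<\infty. \]
They satisfy $|f(p)-f(p')|\le\|f\|_X|p-p'|^{1/2}$. The cut-offs $\chi_n(p)=(1-|p|/n)_+$, $n\ge1$, satisfy $\|\chi_nf\|_X\le2\|f\|_X$.

Following \cite{CCV21}, for $t>0$ we denote by $\E(t)$ the space of real $u\in\mathcal S'(\R)$ with $\hat u\in L^\infty(\R)$ whose profile $f$ at time $t$ lies in $X$, and we set
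\[ \|u\|_{\E(t)}=\|f\|_{L^\infty}+t^{-1/6}\|\partial_pf\|_{L^2}. \]
For a compact interval $I\subset(0,\infty)$, the space $\E(I)$ consists of the functions $u$ with
\[ \tilde u\in\mathscr C(I,\mathscr C_b((0,\infty))),\qquad \partial_p\tilde u\in L^\infty(I,L^2), \]
and $\|u\|_{\E(I)}=\sup_{t\in I}\|u(t)\|_{\E(t)}$.

We put $\|w\|_{\dot H^{-1}}=\|W\|_{L^2}$ if $w=\partial_xW$ with $W\in L^2$, and $\|w\|_{\dot H^{-1}}=\infty$ if there is no such $W$. When $w$ is real and $\hat w$ is a locally integrable function, $\|w\|_{\dot H^{-1}}=\pi^{-1/2}\|\hat w/p\|_{L^2}$.

A \emph{solution} on an interval $I$ is a real function $u\in\mathscr C(I,\mathcal S'(\R))\cap L^\infty_{\rm loc}(I,L^6)$ which satisfies \eqref{mkdv} in the sense of distributions. By Lemma \ref{lem:decay}, the $L^6$ bound is automatic in $\E(I)$. Testing the equation against Schwartz solutions of the linear equation gives Duhamel's formula
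\begin{equation}\label{eq:duhamel}
u(t)=\G(t-s)u(s)-\epsilon\,\partial_x\int_s^t\G(t-\sigma)u^3(\sigma)\,d\sigma .
\end{equation}
In terms of the profile, it reads
\begin{equation}\label{eq:profile}
\tilde u(t)-\tilde u(s)=p\int_s^tF(\sigma)\,d\sigma,\qquad F(t,p):=-i\epsilon e^{-itp^3}\widehat{u^3}(t,p).
\end{equation}
Note that $\|F(t)\|_{L^2}=\sqrt\pi\,\|u(t)\|_{L^6}^3$.

\subsection{Main results}

\begin{thm}\label{th1}
\emph{(i)} For every $u_1\in\E(1)$ there are $T>1$, depending only on $\|u_1\|_{\E(1)}$, and a solution $u\in\E([1/T,T])$ of \eqref{mkdv} with $u(1)=u_1$.

\emph{(ii)} Let $I\subset(0,\infty)$ be a compact interval and let $u,v\in\E(I)$ be solutions of norm at most $M$. Then, for all $s,t\in I$,
\begin{equation}\label{eq:lip}
\|u(t)-v(t)\|_{\dot H^{-1}}\le e^{C_IM^2|t-s|}\,\|u(s)-v(s)\|_{\dot H^{-1}},
\end{equation}
where $C_I$ depends only on $I$. In particular, if $u$ and $v$ agree at one time, they agree on $I$.
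\end{thm}

Existence and forward uniqueness make up \cite[Theorem 1]{CCV21}. Backward uniqueness is stated there as an open problem, and we do not know of a later proof.

The only result on \eqref{mkdv} that we take from the literature is the classical existence of regular solutions.

\begin{thm*}[{\cite{Kato83,KPV93}}]
For either sign $\epsilon$ and every real $\varphi\in H^2(\R)$, equation \eqref{mkdv} has a solution $u\in\mathscr C(\R,H^2(\R))$ with $u(1)=\varphi$.
\end{thm*}

We use it only qualitatively: no $H^2$ norm enters our bounds.

\subsection{Outline of the proofs and comments}

We truncate the datum in frequency, keep the equation unchanged, and bound the resulting $H^2$ solutions uniformly in $\E$. As in \cite{HN01,CCV21}, the starting point is the pointwise decay of functions in $\E$. Lemma \ref{lem:decay} is a variant of the decay estimates of those papers.

To control $\tilde u$ in $L^\infty$, it suffices to control its averages over short intervals, since $\tilde u$ is H\"older continuous in $p$. Such an average is the pairing of $u$ with a wave packet, and its time derivative is bounded by one application of the Cauchy-Schwarz inequality (Lemma \ref{lem:time}). Testing by wave packets is due to Ifrim and Tataru \cite{IT15}, and was applied to \eqref{mkdv} in \cite{HG16}. In those works the packets are tuned to extract an asymptotic equation. On a bounded time interval, a fixed frequency width is enough and no cancellation in $u^3$ is needed.

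To control $\partial_p\tilde u$, we use the scaling operator of Hayashi and Naumkin \cite{HN99,HN01}. At this regularity its energy estimate is delicate to justify, which is the reason for the truncated equation of \cite{CCV21}. We perform the same integration by parts on the primitive of the difference of two solutions, where it is easy to justify (Lemma \ref{lem:diff}). Comparing $u$ with $u^h$ and letting $h\to0$ then gives the estimate for the scaling operator. The jump at $p=0$ is harmless, because dilations preserve the half-line $p>0$. Comparing two arbitrary solutions gives uniqueness. Measuring differences in a weaker norm is a standard device in uniqueness proofs; see \cite{Zhou97} for the KdV equation.

The argument is local in time. We do not revisit the further results of \cite{CCV21} on the behavior as $t\to\infty$ or $t\to0$.

\section{Preliminary estimates}

Throughout this section, $\Phi=px+tp^3$ and $\Phi'=\partial_p\Phi=x+3tp^2$.

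\begin{lem}[Decay estimates]\label{lem:decay}
Let $I\subset(0,\infty)$ be a compact interval, $t\in I$, and let $u\in\E(t)$ have profile $f$. Then $u$ is locally Lipschitz and, with constants depending only on $I$,
\begin{equation}\label{eq:decay}
|u(x)|\lesssim\|f\|_{L^\infty}^{1/3}\|f\|_X^{2/3}\jap x^{-1/4},\qquad |\partial_xu(x)|\lesssim\|f\|_X\jap x^{1/4}\quad\text{a.e.}
\end{equation}
In particular,
\begin{equation}\label{eq:L6}
\|u\|_{L^6}^3\lesssim\|f\|_{L^\infty}\|f\|_X^2,\qquad\|u\,\partial_xu\|_{L^\infty}\lesssim\|f\|_X^2 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $f$ has bounded support. Indeed, the functions with profiles $\chi_nf$ converge to $u$ in $\mathcal S'$, and uniform bounds of the form \eqref{eq:decay} pass to the limit. We then have
\[ u(x)=\frac1\pi\Re\int_0^\infty e^{i\Phi}f\,dp,\qquad\partial_xu(x)=\frac1\pi\Re\int_0^\infty e^{i\Phi}\,ipf\,dp . \]
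Fix $x$ and a parameter $\nu\ge1$, and put $D=\nu^2+\Phi'^2$ and $\rho=|x|+\nu$. We first check that
\begin{equation}\label{eq:Jm}
J_m:=\int_0^\infty\frac{p^m}{D}\,dp\lesssim\int_0^\infty\frac{y^{(m-1)/2}\,dy}{\nu^2+(x+y)^2}\lesssim\nu^{-1}\rho^{(m-1)/2},\qquad m=0,1,2,
\end{equation}
where $y=3tp^2$. On $[\rho/2,2\rho]$, use $y\sim\rho$ and $\int_\R(\nu^2+(x+y)^2)^{-1}dy=\pi/\nu$. Elsewhere, $\nu+|x+y|\ge|y-\rho|\ge(y+\rho)/3$, so the contribution is $O(\rho^{(m-1)/2-1})$, and $\rho\ge\nu$.

Now write $e^{i\Phi}=\nu^2D^{-1}e^{i\Phi}-i\Phi'D^{-1}\partial_pe^{i\Phi}$ and integrate by parts in the second term. Since $|\partial_p(\Phi'/D)|\le6tp/D$, every $g\in X$ with bounded support satisfies
\begin{equation}\label{eq:ibp}
\left|\int_0^\infty e^{i\Phi}g\,dp\right|\le\frac{|g(0^+)|}{\nu}+\int_0^\infty\frac{\nu^2+6tp}{D}\,|g|\,dp+\int_0^\infty\frac{|\partial_pg|}{\sqrt D}\,dp .
\end{equation}
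Let $A=\|f\|_{L^\infty}$, which we may assume positive, $M=\|f\|_X$ and $\mu=\jap x^{1/4}$. Observe that $\rho\ge\mu^4$. Taking $g=f$ and $\nu=K\mu$ with $K\ge1$, we get
\[ |u(x)|\lesssim A(\nu^{-1}+\nu^2J_0+J_1)+MJ_0^{1/2}\lesssim\mu^{-1}(KA+K^{-1/2}M). \]
The choice $K=(M/A)^{2/3}$ gives the first bound.

Next take $g=pf$ and $\nu=\mu$. Then $\rho\sim\mu^4$, so $J_m\lesssim\mu^{2m-3}$. Also $g(0^+)=0$ and $\|\jap p^{-1}\partial_pg\|_{L^2}\lesssim M$. Hence
\[ |\partial_xu(x)|\lesssim M\big(\mu^2J_1+J_2+(J_0+J_2)^{1/2}\big)\lesssim M\mu. \qedhere \]
\end{proof}

\begin{lem}[Time continuity of the profile]\label{lem:time}
Let $u$ be a solution on an interval $I\subset[1/2,3/2]$, and let $M\ge1$. Suppose that $u(t)\in\E(t)$ and $\|\tilde u(t)\|_X\le M$ for all $t\in I$. Then, with an absolute constant,
\[ \|\tilde u(t)-\tilde u(s)\|_{L^\infty}\lesssim M^3|t-s|^{1/4},\qquad s,t\in I. \]
\end{lem}

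\begin{proof}
Let $k>0$ and $\psi\in\mathscr C_c^\infty((k,k+1))$. We claim that, uniformly in $k$ and $t\in I$,
\begin{equation}\label{eq:packet}
\left|\int pF(t,p)\psi(p)\,dp\right|\lesssim M^3\|\psi\|_{H^1}.
\end{equation}
The left-hand side equals $|\int u^3\Psi\,dx|$, where $\Psi(x)=\int e^{-i\Phi}p\psi\,dp$. Writing $x+3tk^2=\Phi'+3t(k^2-p^2)$ and integrating by parts, we find
\[ (x+3tk^2)\Psi(x)=\int e^{-i\Phi}\big(-i\partial_p(p\psi)+3t(k^2-p^2)p\psi\big)\,dp . \]
On the support of $\psi$, both $p$ and $|k^2-p^2|$ are $O(\jap k)$. So Plancherel's theorem gives
\[ \|\omega\Psi\|_{L^2}\lesssim\jap k^2\|\psi\|_{H^1},\qquad\text{where }\ \omega(x):=\jap k+|x+3tk^2| . \]
We have $\omega\ge\jap k^2$ for $|x|\le tk^2$, and $\jap x\gtrsim\jap k^2$ for $|x|\ge tk^2$. Thus, by \eqref{eq:decay},
\[ \|u^3/\omega\|_{L^2}^2\lesssim M^6\left(\jap k^{-4}\int\jap x^{-3/2}dx+\jap k^{-3}\int\omega^{-2}dx\right)\lesssim M^6\jap k^{-4}. \]
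The Cauchy-Schwarz inequality now proves \eqref{eq:packet}.

Given $0<\delta\le1$, choose $\psi\ge0$ supported in $(k,k+\delta)$, with $\int\psi=1$ and $\|\psi\|_{H^1}\lesssim\delta^{-3/2}$. At each time, $\tilde u(t,k)$ differs from $\int\tilde u(t)\psi\,dp$ by at most $M\delta^{1/2}$. By \eqref{eq:profile} and \eqref{eq:packet},
\[ |\tilde u(t,k)-\tilde u(s,k)|\lesssim M\delta^{1/2}+M^3\delta^{-3/2}|t-s| . \]
Take $\delta=|t-s|^{1/2}$.
\end{proof}

\begin{lem}[$\dot H^{-1}$ bound for differences]\label{lem:diff}
Let $u,v$ be solutions on a compact interval $I$ such that $q:=u^2+uv+v^2\in L^\infty(I,W^{1,\infty}(\R))$. Then, for all $s,t\in I$,
\[ \|u(t)-v(t)\|_{\dot H^{-1}}\le\|u(s)-v(s)\|_{\dot H^{-1}}\exp\left(\frac12\left|\int_s^t\|\partial_xq(\sigma)\|_{L^\infty}d\sigma\right|\right). \]
\end{lem}

\begin{proof}
We may assume that $u(s)-v(s)=\partial_xW_0$ with $W_0\in L^2$ real. Since $u^3-v^3\in L^\infty(I,L^2)$, the function
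\[ W(t):=\G(t-s)W_0-\epsilon\int_s^t\G(t-\sigma)(u^3-v^3)(\sigma)\,d\sigma \]
takes values in $L^2$, and $t\mapsto\G(-t)W(t)$ is Lipschitz. By \eqref{eq:duhamel}, $\partial_xW=u-v$, so that $q\,\partial_xW=u^3-v^3$. For almost every $t$, we obtain
\[ \frac{d}{dt}\|W\|_{L^2}^2=-2\epsilon\int(u^3-v^3)W\,dx=-\epsilon\int q\,\partial_x(W^2)\,dx=\epsilon\int(\partial_xq)W^2\,dx . \]
The last step is legitimate: both $qW^2$ and its derivative $(\partial_xq)W^2+2(u^3-v^3)W$ are integrable, so this derivative has integral zero. Gronwall's lemma applies in either direction of time and gives the result.
\end{proof}

\section{Construction of an approximating sequence}

In this section, $u\in\mathscr C(\R,H^2)$ is a solution with $u(1)\in\E(1)$. Since $u^3$ is continuous in $L^2$ and $\partial_x(u^3)$ is continuous in $L^1$, formula \eqref{eq:profile} shows that
\begin{equation}\label{eq:cont}
F\in\mathscr C(\R,L^2),\qquad\tilde u\in\mathscr C(\R,\mathscr C_b((0,\infty))).
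\end{equation}
The scaling operator applied to $u$ corresponds to the distribution
\[ \Lambda(t):=\partial_p\tilde u(t)-3tF(t)\in\mathcal D'((0,\infty)). \]

\begin{lem}[$L^2$ bound for the scaling operator]\label{lem:scaling}
For all $s,t>0$, we have $\Lambda(t)\in L^2$ and
\begin{equation}\label{eq:Lambda}
\|\Lambda(t)\|_{L^2}\le\|\Lambda(s)\|_{L^2}\exp\left(3\left|\int_s^t\|u\,\partial_xu(\sigma)\|_{L^\infty}d\sigma\right|\right).
\end{equation}
In particular, $u(t)\in\E(t)$, and $t\mapsto\|\Lambda(t)\|_{L^2}$ is continuous.
\end{lem}

\begin{proof}
The solution $u^h$ of \eqref{eq:scaling} has profile $\tilde u(e^{3h}t,e^{-h}p)$. For $h>0$, set
\[ Q_h(t,p):=\frac{\tilde u(t,p)-\tilde u(e^{3h}t,e^{-h}p)}{hp},\qquad\text{so that}\quad\|Q_h(t)\|_{L^2}=\frac{\sqrt\pi}{h}\|u(t)-u^h(t)\|_{\dot H^{-1}} . \]
By \eqref{eq:profile},
\[ Q_h(t,p)=\frac{\tilde u(t,p)-\tilde u(t,e^{-h}p)}{hp}-\frac{e^{-h}}{h}\int_t^{e^{3h}t}F(\sigma,e^{-h}p)\,d\sigma . \]
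Let $h\to0$. The second term tends to $-3tF(t)$ in $L^2$, by \eqref{eq:cont} and the strong continuity of dilations. The first tends to $\partial_p\tilde u(t)$ in $\mathcal D'((0,\infty))$. If $\partial_p\tilde u(t)\in L^2$, it converges in $L^2$ as well, because it equals
\[ \frac1h\int_0^he^{-\theta}(\partial_p\tilde u)(t,e^{-\theta}p)\,d\theta . \]
Thus $Q_h(t)\to\Lambda(t)$ as distributions for every $t$, and in $L^2$ whenever $\Lambda(t)\in L^2$.

Suppose that $\Lambda(s)\in L^2$. Lemma \ref{lem:diff}, with $q_h=u^2+uu^h+(u^h)^2$, gives
\[ \|Q_h(t)\|_{L^2}\le\|Q_h(s)\|_{L^2}\exp\left(\frac12\left|\int_s^t\|\partial_xq_h(\sigma)\|_{L^\infty}d\sigma\right|\right). \]
Locally uniformly in time, $u^h\to u$ in $H^2$, and hence $\partial_xq_h\to6u\,\partial_xu$ in $L^\infty$. By weak compactness in $L^2$, we conclude that $\Lambda(t)\in L^2$ and that \eqref{eq:Lambda} holds. The assumption on $s$ is true for $s=1$, so it is true for all $s>0$. Continuity of the norm follows by exchanging $s$ and $t$ in \eqref{eq:Lambda}.
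\end{proof}

\begin{prop}[Uniform bounds]\label{prop:bound}
For every $R\ge1$ there are $M\ge R$ and $\tau\in(0,1/2]$, depending only on $R$, such that $\|\tilde u(1)\|_X\le R$ implies
\[ \|\tilde u(t)\|_X\le M\qquad\text{for }|t-1|\le\tau . \]
\end{prop}

\begin{proof}
For $t\in[1/2,3/2]$, let
\[ N(t):=\|\tilde u(t)\|_{L^\infty}+\|\Lambda(t)\|_{L^2}+5\|F(t)\|_{L^2}. \]
Then $\|\tilde u(t)\|_X\le N(t)$. The function $N$ is continuous by \eqref{eq:cont} and Lemma \ref{lem:scaling}, and $N(1)\lesssim R^3$ by \eqref{eq:L6}.

Let $M\ge R$ and $\tau\le1/2$. Suppose that $N\le M$ on an interval $J\subset[1-\tau,1+\tau]$ containing $1$, and let $t\in J$. Lemma \ref{lem:time} gives
\[ \|\tilde u(t)-\tilde u(1)\|_{L^\infty}\lesssim M^3\tau^{1/4}, \]
while \eqref{eq:Lambda} and \eqref{eq:L6} give
\[ \|\Lambda(t)\|_{L^2}\lesssim R^3e^{CM^2\tau}. \]
Finally, $u(t)$ is the sum of the two elements of $\E(t)$ with profiles $\tilde u(1)$ and $\tilde u(t)-\tilde u(1)$. The second profile has norm at most $2M$ in $X$. Applying \eqref{eq:L6} to each of them,
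\[ \|F(t)\|_{L^2}=\sqrt\pi\,\|u(t)\|_{L^6}^3\lesssim R^3+M^5\tau^{1/4}. \]
So there is an absolute constant $C_0\ge1$ such that $N(1)\le C_0R^3$ and
\[ N(t)\le C_0\big(R^3e^{C_0M^2\tau}+M^5\tau^{1/4}\big),\qquad t\in J. \]
Choose $M=4C_0R^3$, and then $\tau$ so small that the right-hand side is at most $M/2$. By continuity, $N\le M$ on all of $[1-\tau,1+\tau]$.
\end{proof}

\section{Well-posedness on the critical space}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. Convergence of the profiles.} The function with Fourier transform $\chi_n\hat u_1$ is real and belongs to $H^2$. Let $u^{(n)}\in\mathscr C(\R,H^2)$ be a solution taking this value at $t=1$, and let $f_n$ be its profile. Apply Proposition \ref{prop:bound} with $R=\max(1,2\|u_1\|_{\E(1)})$, and then Lemma \ref{lem:time}. On $I=[1-\tau,1+\tau]$ we obtain, uniformly in $n$,
\begin{equation}\label{eq:unif}
\|f_n(t)\|_X\le M,\qquad\|f_n(t)-f_n(s)\|_{L^\infty}\lesssim M^3|t-s|^{1/4}.
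\end{equation}
The $f_n$ are therefore bounded and equicontinuous on $I\times(0,\infty)$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to some $f$. Both bounds in \eqref{eq:unif} hold for $f$, the bound on $\partial_pf$ by weak compactness in $L^2$. Hence $f$ is the profile of a function $u\in\E(I)$, and $u(1)=u_1$.

\medskip

\emph{Step 2. The limit is a solution.} For each $t\in I$, dominated convergence gives $u^{(n)}(t)\to u(t)$ in $\mathcal S'$ along the subsequence. By \eqref{eq:decay}, the $u^{(n)}(t)$ are uniformly bounded, and uniformly Lipschitz on compact sets. So the convergence is pointwise and bounded on $I\times\R$, and we may pass to the limit in \eqref{mkdv} in the sense of distributions. This proves (i) with $T=1+\tau$, since $[1/T,T]\subset I$.

\medskip

\emph{Step 3. Uniqueness.} Let $I$, $u$, $v$ and $M$ be as in (ii), and let $q=u^2+uv+v^2$. By \eqref{eq:decay}, with constants depending on $I$,
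\[ |q|\lesssim M^2,\qquad|\partial_xq|\lesssim(|u|+|v|)(|\partial_xu|+|\partial_xv|)\lesssim M^2 . \]
Estimate \eqref{eq:lip} now follows from Lemma \ref{lem:diff}. If $u(s)=v(s)$, its right-hand side vanishes, and $u=v$ on $I$.
\end{proof}

\end{document}
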